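\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\LL}{\mathsf{L}}

\begin{document}

\title[A short proof of the stochastic telegraph limit]{A short proof of the stochastic telegraph limit for the stochastic higher spin six vertex model}
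\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lin's law of large numbers and functional central limit theorem for the stochastic higher spin six vertex model with arbitrary spins $I/2,J/2$. The limits are the telegraph equation and the stochastic telegraph equation. The proof uses the vertex weights only to first order, and it needs no regularity of the boundary profile beyond Lipschitz continuity. The main idea is to apply an approximate four point relation twice. For $q^{H}$ it gives the telegraph equation. For $q^{2H}$ it shows that the variance of the noise is linear in $q^{2H}$, so that this variance converges by the law of large numbers alone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Telegraph equation and stochastic telegraph equation}\label{sec:tel}

For $a,b>0$, the \emph{telegraph equation} in the quadrant is
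\begin{equation}\label{eq:tel}
u_{xy}+a u_y+b u_x=f,
\end{equation}
with $u$ prescribed on the two axes; see \cite[Chapter V]{CH62} for the classical theory. We use its integrated form, as in \cite[Section 4]{BG19}. Fix a rectangle $D=[0,A]\times[0,B]$ and let $\Gamma$ be the part of $D$ on the axes. Write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the supremum norms over $D$ and $\Gamma$. For $u\in C(D)$ put
\begin{equation}\label{eq:T}
\begin{split}
\TT_{a,b}u(x,y)={}&u(x,y)-u(x,0)-u(0,y)+u(0,0)\\
&+a\int_0^x\big(u(s,y)-u(s,0)\big)\,ds+b\int_0^y\big(u(x,t)-u(0,t)\big)\,dt .
\end{split}
\end{equation}
We say that $u$ solves \eqref{eq:tel} if $\TT_{a,b}u(x,y)=\int_0^x\int_0^y f$. Classical solutions have this property, and it implies \eqref{eq:tel} in the sense of distributions. Let
\[
Ku(x,y)=a\int_0^xu(s,y)\,ds+b\int_0^yu(x,t)\,dt .
\]

\begin{lemma}[cf.\ {\cite[Proposition 4.1]{BG19}}]\label{lem:tel}
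The operator $1+K$ has a bounded inverse on $C(D)$. Given $g\in C(\Gamma)$ and $G\in C(D)$ with $G|_\Gamma=0$, there is a unique $u\in C(D)$ with $\TT_{a,b}u=G$ and $u|_\Gamma=g$. If $g=0$, then $u=(1+K)^{-1}G$. Moreover,
\begin{equation}\label{eq:stab}
\|u\|\le C\big(\|\TT_{a,b}u\|+\|u\|_\Gamma\big)\qquad\text{for all }u\in C(D).
\end{equation}
\end{lemma}

\begin{proof}
In the equivalent norm $\sup_D e^{-2(a+b)(x+y)}|u(x,y)|$, the operator $K$ has norm at most $1/2$, so $1+K$ is invertible. If $u|_\Gamma=g$, then $\TT_{a,b}u=(1+K)u-\widehat g$, where
\[
\widehat g(x,y)=g(x,0)+g(0,y)-g(0,0)+a\int_0^xg(s,0)\,ds+b\int_0^yg(0,t)\,dt .
\]
The only possible solution is therefore $u=(1+K)^{-1}(G+\widehat g)$, and \eqref{eq:stab} follows. This $u$ satisfies $(u-g)(x,0)+a\int_0^x(u-g)(s,0)\,ds=0$, so $u=g$ on the $x$-axis. The same holds on the $y$-axis.
\end{proof}

The \emph{stochastic telegraph equation} is \eqref{eq:tel} with $f=\sqrt\theta\,\eta$, where $\eta$ is white noise in the plane and $\theta\ge0$ is deterministic and locally bounded. Its solution with zero boundary values is the continuous centered Gaussian field
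\begin{equation}\label{eq:W}
u=(1+K)^{-1}W,\qquad W(x,y)=\int_0^x\!\!\int_0^y\sqrt\theta\,\eta .
\end{equation}
This is the same field that \cite{BG19,ST19,Lin20} define through the Riemann function $\mathcal R$. Indeed, $\mathcal R$ solves the homogeneous equation with boundary values $e^{-ax}$ and $e^{-by}$, that is, $(1+K)\mathcal R=1$. By the stochastic Fubini theorem, the field
\[
u(X,Y)=\int_0^X\!\!\int_0^Y\mathcal R(X-x,Y-y)\sqrt{\theta(x,y)}\,\eta(dx\,dy)
\]
satisfies $(1+K)u=W$. We will have no further use for $\mathcal R$.

Borodin and Gorin \cite{BG19} found that both equations govern the stochastic six vertex model of \cite{GS92} when its paths turn rarely. They proved the law of large numbers and conjectured the central limit theorem for general boundary conditions. The conjecture was proved, for finite dimensional distributions, by Shen and Tsai \cite{ST19} and then by a different method in the final version of \cite{BG19}. Lin \cite{Lin20} extended both results to the stochastic higher spin six vertex (SHS6V) model and obtained convergence in the space of continuous functions. The purpose of this paper is to give a simpler proof of Lin's theorems.

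\subsection{The SHS6V model}

The model is due to Corwin and Petrov \cite{CP16}. It has parameters $q>0$ and $\alpha$, and two positive integers $I,J$. A vertex receives $v\in\{0,\dots,I\}$ lines from below and $h\in\{0,\dots,J\}$ lines from the left. With probability $\LL^{(J)}_\alpha(v,h;v',h')$ it sends $v'$ lines up and $h'$ lines to the right, where $v'+h'=v+h$.

\begin{defin}[vertex weights]\label{def:weights}
For $J=1$, a line \emph{turns} with probability
\begin{equation}\label{eq:J1}
\LL^{(1)}_\alpha(v,0;v-1,1)=\frac{\alpha(1-q^v)}{1+\alpha},\qquad
\LL^{(1)}_\alpha(v,1;v+1,0)=\frac{1-q^{v-I}}{1+\alpha}.
\end{equation}
With the remaining probability, $(v',h')=(v,h)$.

For general $J$, choose $(h_1,\dots,h_J)\in\{0,1\}^J$ with sum $h$, with probability proportional to $\prod_k q^{(k-1)h_k}$. Form a column of $J$ vertices. The $k$-th one from the bottom has weights $\LL^{(1)}_{\alpha q^{k-1}}$ and receives $h_k$ lines from the left. Feed $v$ lines into the bottom of the column and sample its vertices from bottom to top. Then $\LL^{(J)}_\alpha(v,h;v',h')$ is the probability that $v'$ lines leave at the top and $h'$ lines in total leave to the right.
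\end{defin}

This construction is called fusion, and it is how the weights are defined in \cite[Section 3]{CP16}. Theorem 3.15 of that paper evaluates them as a ${}_4\bar\phi_3$ series, which is the closed form displayed in \cite{Lin20}. We do not need the closed form.

\begin{defin}[SHS6V model]
Let $v_{i,j}$ and $h_{i,j}$ be the numbers of lines that enter $(i,j)\in\mathbb Z_{\ge0}^2$ from below and from the left. The boundary condition consists of $(v_{i,0})_{i\ge0}$ and $(h_{0,j})_{j\ge0}$, and it may be random. Given the boundary condition, visit the vertices one at a time along the diagonals $i+j=0,1,2,\dots$. At $(i,j)$, draw $(v_{i,j+1},h_{i+1,j})$ from $\LL^{(J)}_\alpha(v_{i,j},h_{i,j};\cdot,\cdot)$. The \emph{height function} is determined by
\[
H(0,0)=0,\qquad H(i+1,j)-H(i,j)=-v_{i,j},\qquad H(i,j+1)-H(i,j)=h_{i,j},
\]
and it is extended to $\mathbb R_{\ge0}^2$ by bilinear interpolation.
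\end{defin}

Fix $I,J$ and two distinct positive numbers $\beta_1,\beta_2$. The scaling of \cite{Lin20} is
\begin{equation}\label{eq:scaling}
q=e^{(\beta_1-\beta_2)/L},\qquad \frac{1+\alpha q^J}{1+\alpha}=e^{-J\beta_2/L},\qquad L\to\infty .
\end{equation}
We check in Lemma \ref{lem:turn} that the weights are probabilities when $L$ is large. From now on
\begin{equation}\label{eq:notation}
\e=\frac1L,\qquad \kappa=\beta_1-\beta_2,\qquad \beta=\frac{\beta_1+\beta_2}2,\qquad a=I\beta_1,\qquad b=J\beta_2,\qquad \qq=e^{\kappa}.
\end{equation}

\subsection{Four point relation}

The earlier proofs start from the \emph{four point relation} of \cite[Theorem 3.1]{BG19}. It says that a certain linear combination of the values of $q^H$ at the corners of a lattice square has conditional mean zero, and it gives the conditional variance of that combination. Lin extended the mean identity to all spins exactly, and the variance identity up to a small error, by reordering the column in Definition \ref{def:weights} and telescoping along it.

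To reach the central limit theorem, all three papers solve the resulting difference equation with a discrete Riemann function. They must then show that the sum of the conditional variances converges. This is the main difficulty, because the variance contains the product $v_{i,j}h_{i,j}$ of two gradients of $H$, and these gradients do not converge pointwise. In \cite{BG19,Lin20} the domain is cut into small squares and the turns in each square are counted. In \cite{ST19} one computes moments of the gradients from the Riemann function. For tightness, \cite{Lin20} combines the Burkholder--Davis--Gundy inequality with bounds on joint moments of the noise.

Our proof replaces these steps by three observations.

\begin{enumerate}[(i).]
\item An exact four point relation is not needed. An error of order $L^{-3}$ at each vertex adds up to $L^{-1}$, which is below the size $L^{-1/2}$ of the fluctuations of $q^H$. To this accuracy the relation is a Taylor expansion (Theorem \ref{thm:four}).
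\item The same expansion applies to $q^{2H}$. The product $v_{i,j}h_{i,j}$ cancels from the relation for $q^H$, but it survives in the relation for $q^{2H}$, and so we can solve for it. The conditional variance becomes a \emph{linear} difference operator applied to $q^{2H}$, plus a martingale increment (Theorem \ref{thm:quad}). Its sum therefore telescopes.
\item By Lemma \ref{lem:tel}, it is enough to find the limit of the unweighted partial sums of the noise. One exponential estimate gives both their tightness and their Gaussian limit.
\end{enumerate}

We have not seen (ii) in earlier work. It complements the step in \cite{ST19} where the terms linear in the gradient are written as derivatives of a square. The other ideas have precedents. The observable $q^H$ and the use of the integrated equation for the law of large numbers come from \cite{BG19}. The first order expansion of \eqref{eq:J1}, and a formula equivalent to \eqref{eq:var} below with $m=1$, appear in \cite{Lin20}. At the continuum level, passing from $H$ to $q^H$ is the classical linearization of the Thomas equation \cite{Tho44}. Dembo and Tsai \cite{DT16} used an approximate microscopic Hopf--Cole transform to treat non-integrable exclusion processes. The route in (iii) is the usual one for density dependent Markov chains \cite[Chapter 11]{EK86}, and the exponential martingale is a standard tool, see \cite{Fre75}. We do not recover Lin's exact four point relation at fixed $q$, which is of independent interest.

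\subsection{Stochastic telegraph equation as a scaling limit of the SHS6V model}

Put
\[
\Phi_L(x,y)=q^{H(Lx,Ly)},\qquad U_L=\sqrt L\,\big(\Phi_L-\E\Phi_L\big).
\]
The next three statements contain Theorem 1.6, Theorem 1.7 and Corollary 1.9 of \cite{Lin20}. The scaling \eqref{eq:scaling} is in force throughout.

\begin{theorem}[law of large numbers]\label{thm:lln}
Let $\chi$ and $\psi$ be monotone Lipschitz functions. Suppose that $L^{-1}H(Lx,0)\to\chi(x)$ and $L^{-1}H(0,Ly)\to\psi(y)$ in probability, uniformly on $[0,A]$ and $[0,B]$. Let $\Phi$ be the unique solution on $D$ of
\begin{equation}\label{eq:lln}
\Phi_{xy}+I\beta_1\Phi_y+J\beta_2\Phi_x=0,\qquad \Phi(x,0)=\qq^{\chi(x)},\qquad \Phi(0,y)=\qq^{\psi(y)} .
\end{equation}
Then $\Phi$ is positive and Lipschitz. Writing $\Phi=\qq^{\hh}$, we have
\[
\sup_{(x,y)\in D}\big|L^{-1}H(Lx,Ly)-\hh(x,y)\big|\to0\quad\text{in probability.}
\]
\end{theorem}

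The space $C(\mathbb R_{\ge0}^2)$ carries the topology of locally uniform convergence, and $\Rightarrow$ stands for convergence in law.

\begin{theorem}[functional central limit theorem]\label{thm:clt}
Suppose that the hypothesis of Theorem \ref{thm:lln} holds for all $A,B$. Suppose also that the boundary condition is deterministic or, more generally, that $\|U_L\|_\Gamma\to0$ in probability for all $A,B$. Then
\begin{equation}\label{eq:theta}
\theta=(\beta_1+\beta_2)\Phi_x\Phi_y+J(\beta_2-\beta_1)\beta_2\,\Phi\Phi_x+I(\beta_1-\beta_2)\beta_1\,\Phi\Phi_y
\end{equation}
is nonnegative almost everywhere, and $U_L\Rightarrow\varphi$ in $C(\mathbb R_{\ge0}^2)$, where $\varphi$ is the solution of
\begin{equation}\label{eq:ste}
\varphi_{xy}+I\beta_1\varphi_y+J\beta_2\varphi_x=\sqrt\theta\,\eta
\end{equation}
with zero boundary values.
\end{theorem}

\begin{remark}
In \cite{Lin20} the functions $\chi,\psi$ are also assumed to be piecewise $C^1$, and the proof of the central limit theorem takes the boundary condition to be deterministic. For a random boundary condition, our hypothesis on $\|U_L\|_\Gamma$ is necessary, because $\varphi$ vanishes on the axes.
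\end{remark}

\begin{cor}\label{cor:clt}
In the setting of Theorem \ref{thm:clt}, with a deterministic boundary condition,
\[
\frac{H(Lx,Ly)-\E H(Lx,Ly)}{\sqrt L}\Rightarrow\phi:=\frac{\varphi}{\qq^{\hh}\log\qq}\qquad\text{in }C(\mathbb R_{\ge0}^2).
\]
The field $\phi$ solves
\begin{equation}\label{eq:phi}
\phi_{xy}+I\beta_1\phi_y+J\beta_2\phi_x+(\beta_1-\beta_2)(\hh_x\phi_y+\hh_y\phi_x)
=\eta\,\sqrt{(\beta_1+\beta_2)\hh_x\hh_y-J\beta_2\hh_x+I\beta_1\hh_y}.
\end{equation}
\end{cor}

Section \ref{sec:four} contains the computations at a single vertex. In Section \ref{sec:proofs} we sum them and prove the three statements above. The only outside results we use are textbook ones, chiefly the Kolmogorov--Chentsov criterion and the continuity theorem for moment generating functions.

\section{Four point relation}\label{sec:four}

Fix $D$. We consider large $L$ and vertices $(i,j)$ with $0\le i<LA$ and $0\le j<LB$. The constants $C$, and those implicit in $\OO(\cdot)$, are deterministic and do not depend on $L$ or on the vertex.

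Let $\PP_{ij}$ and $\E_{ij}$ denote probability and expectation conditional on the boundary condition and on all vertices visited before $(i,j)$. At the vertex $(i,j)$ we abbreviate
\[
v=v_{i,j},\qquad h=h_{i,j},\qquad \sigma=h_{i+1,j}-h_{i,j}.
\]
Then
\begin{equation}\label{eq:corners}
H(i+1,j)=H(i,j)-v,\qquad H(i,j+1)=H(i,j)+h,\qquad H(i+1,j+1)=H(i,j)+h-v+\sigma .
\end{equation}
Under $\PP_{ij}$, the only random quantity here is $\sigma$. The following lemma is all that we need to know about the weights.

\begin{lemma}\label{lem:turn}
For large $L$ the weights in Definition \ref{def:weights} are probabilities, and
\begin{equation}\label{eq:sigma}
\E_{ij}\sigma=\e\,(bv-ah+\kappa vh)+\OO(\e^2),\qquad
\E_{ij}\sigma^2=\e\,(bv+ah-2\beta vh)+\OO(\e^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:scaling},
\[
\frac{\alpha}{1+\alpha}=\frac{e^{-J\beta_2\e}-1}{e^{J\kappa\e}-1}=-\frac{\beta_2}{\kappa}+\OO(\e),
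\qquad\text{so}\qquad
\frac1{1+\alpha}=\frac{\beta_1}\kappa+\OO(\e).
\]
Both expansions remain true when $\alpha$ is replaced by $\alpha q^{k-1}$ with $1\le k\le J$. Hence, at every vertex of the column, the two probabilities in \eqref{eq:J1} are $\e v(\beta_2+\OO(\e))$ and $\e(I-v)(\beta_1+\OO(\e))$. They lie in $[0,1]$ for large $L$.

Now fix $(h_1,\dots,h_J)$. The column has two or more turns with probability $\OO(\e^2)$. It has a turn at its $k$-th vertex and nowhere else with probability $\e\beta_2v+\OO(\e^2)$ if $h_k=0$, and then $\sigma=1$. The probability is $\e\beta_1(I-v)+\OO(\e^2)$ if $h_k=1$, and then $\sigma=-1$. There are $J-h$ indices of the first kind and $h$ of the second, whichever $(h_1,\dots,h_J)$ was chosen. Therefore
\begin{equation}\label{eq:rates}
\begin{gathered}
\PP_{ij}(\sigma=1)=\e\beta_2v(J-h)+\OO(\e^2),\qquad
\PP_{ij}(\sigma=-1)=\e\beta_1h(I-v)+\OO(\e^2),\\
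\PP_{ij}(|\sigma|\ge2)=\OO(\e^2).
\end{gathered}
\end{equation}
Since $|\sigma|\le J$, this gives \eqref{eq:sigma}.
\end{proof}

Write $Z=q^H=e^{\kappa\e H}$. Since $|H(i,j)|\le Ii+Jj$, we have $C^{-1}\le Z\le C$. Let $\nabla_x$ and $\nabla_y$ be the forward differences on $\mathbb Z^2$, and put
\[
\DD_{a,b}=\nabla_x\nabla_y+\e a\nabla_y+\e b\nabla_x .
\]
For $m\in\{1,2\}$ define the martingale increments
\[
\xi^{(m)}_{ij}=Z(i+1,j+1)^m-\E_{ij}\big[Z(i+1,j+1)^m\big].
\]
In the rest of this section all quantities are evaluated at $(i,j)$.

\begin{theorem}\label{thm:four}
For $m\in\{1,2\}$ we have $|\xi^{(m)}|\le C\e$, and
\begin{align}
\DD_{a,b}Z^m&=\xi^{(m)}-m(m-1)\kappa^2\e^2Z^m\,vh+\OO(\e^3),\label{eq:four}\\
\E_{ij}\big[(\xi^{(m)})^2\big]&=m^2\kappa^2\e^3Z^{2m}\,(bv+ah-2\beta vh)+\OO(\e^4).\label{eq:var}
\end{align}
\end{theorem}

\begin{proof}
Put $\lambda=m\kappa$, $F=Z^m=e^{\lambda\e H}$ and $Y=e^{\lambda\e\sigma}-1$. By \eqref{eq:corners},
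\begin{gather}
\nabla_xF=-\lambda\e vF+\OO(\e^2),\qquad \nabla_yF=\lambda\e hF+\OO(\e^2),\label{eq:grad}\\
\nabla_x\nabla_yF=F\,(e^{\lambda\e h}-1)(e^{-\lambda\e v}-1)+Fe^{\lambda\e(h-v)}\,Y,\qquad
\xi^{(m)}=Fe^{\lambda\e(h-v)}\,(Y-\E_{ij}Y).\notag
\end{gather}
We have $Y=\lambda\e\sigma+\OO(\e^2\sigma^2)$, and $\E_{ij}\sigma^2=\OO(\e)$ by Lemma \ref{lem:turn}. Hence
\[
Y=\OO(\e),\qquad \E_{ij}Y=\lambda\e\,\E_{ij}\sigma+\OO(\e^3)=\OO(\e^2),\qquad
\E_{ij}Y^2=\lambda^2\e^2\,\E_{ij}\sigma^2+\OO(\e^4).
\]
Together with \eqref{eq:sigma}, this gives $|\xi^{(m)}|\le C\e$ and \eqref{eq:var}. It also gives
\begin{align*}
\DD_{a,b}F-\xi^{(m)}=\E_{ij}\big[\DD_{a,b}F\big]
&=\e^2F\,\big(-\lambda^2vh+\lambda(bv-ah+\kappa vh)+\lambda ah-\lambda bv\big)+\OO(\e^3)\\
&=\lambda(\kappa-\lambda)\,\e^2F\,vh+\OO(\e^3),
\end{align*}
which is \eqref{eq:four}.
\end{proof}

For $m=1$, \eqref{eq:four} is a discrete stochastic telegraph equation. We now use the case $m=2$ to remove the product $vh$ from the variance of its noise. Let
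\begin{equation}\label{eq:prime}
a'=\frac{\beta_1a}{\beta},\qquad b'=\frac{\beta_2b}{\beta},\qquad\text{so that}\qquad
\beta(a'-a)=\frac{\kappa a}2,\qquad \beta(b'-b)=-\frac{\kappa b}2 .
\end{equation}

\begin{theorem}\label{thm:quad}
We have
\begin{equation}\label{eq:quad}
L\,\E_{ij}\big[(\xi^{(1)})^2\big]=\beta\,\big(\DD_{a',b'}Z^2-\xi^{(2)}\big)+\OO(\e^3).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:prime}, followed by \eqref{eq:four} and \eqref{eq:grad} with $m=2$,
\begin{align*}
\beta\,\DD_{a',b'}Z^2&=\beta\,\DD_{a,b}Z^2+\frac{\kappa\e}2\,(a\nabla_y-b\nabla_x)Z^2\\
&=\beta\,\xi^{(2)}+\kappa^2\e^2Z^2\,(-2\beta vh+ah+bv)+\OO(\e^3).
\end{align*}
Now compare with \eqref{eq:var} for $m=1$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We first sum the relations of Section \ref{sec:four} over rectangles. For $z=(x,y)\in D$, let $w_{ij}(z)$ be the area of the part of the cell $[i,i+1]\times[j,j+1]$ that lies in $[0,Lx]\times[0,Ly]$. For an array $f=(f_{ij})$ write
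\[
\langle f\rangle(z)=\sum_{i,j}w_{ij}(z)f_{ij}.
\]
This is the bilinear interpolation of the partial sums of $f$. Define
\[
W_L^{(m)}=\sqrt L\,\big\langle\xi^{(m)}\big\rangle,\qquad W_L=W_L^{(1)},\qquad
Q_L=L\,\big\langle\E_{ij}\big[(\xi_{ij}^{(1)})^2\big]\big\rangle .
\]

On any fixed rectangle, the functions $\Phi_L^m$ are bounded and Lipschitz, with deterministic constants that do not depend on $L$. When $Lx$ and $Ly$ are integers, the sum $\langle\DD_{a,b}Z^m\rangle(x,y)$ telescopes to the expression \eqref{eq:T} for $\TT_{a,b}\Phi_L^m(x,y)$, with the integrals replaced by Riemann sums of mesh $\e$. At any other point it is a convex combination of its values at the four surrounding grid points. Hence $\langle\DD_{a,b}Z^m\rangle=\TT_{a,b}\Phi_L^m+\OO(\e)$ uniformly on $D$, and the same holds with $a',b'$ in place of $a,b$. There are $\OO(L^2)$ vertices, so \eqref{eq:four} with $m=1$ and \eqref{eq:quad} sum to
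\begin{align}
\TT_{a,b}\Phi_L&=L^{-1/2}\,W_L+\OO(\e),\label{eq:sum1}\\
Q_L&=\beta\,\TT_{a',b'}\Phi_L^2-\beta L^{-1/2}\,W_L^{(2)}+\OO(\e),\label{eq:sum2}
\end{align}
uniformly on $D$. It remains to study the noise.

\begin{lemma}\label{lem:exp}
Let $\xi=\xi^{(1)}$ or $\xi=\xi^{(2)}$. Let $t_{ij}$ be deterministic real numbers with $\tau:=\max|t_{ij}|\le\sqrt L$, and put
\[
S=\sqrt L\sum_{i,j}t_{ij}\xi_{ij},\qquad
\Lambda=\sum_{i,j}\log\E_{ij}\exp\big(\sqrt L\,t_{ij}\xi_{ij}\big).
\]
Then
\begin{equation}\label{eq:exp}
\E e^{S-\Lambda}=1,\qquad
\Lambda=\Big(\frac12+\OO\big(\tau L^{-1/2}\big)\Big)\,L\sum_{i,j}t_{ij}^2\,\E_{ij}\big[\xi_{ij}^2\big].
\end{equation}
In particular, $|\Lambda|\le C\e^2\sum t_{ij}^2$ and $\E e^S\le\exp\big(C\e^2\sum t_{ij}^2\big)$.
\end{lemma}

\begin{proof}
The first identity follows by conditioning successively, from the last vertex visited to the first. The variable $X=\sqrt L\,t_{ij}\xi_{ij}$ has $\E_{ij}X=0$ and $|X|\le\rho:=C\tau L^{-1/2}\le C$. Taylor's formula gives $\E_{ij}e^X=1+(\frac12+\OO(\rho))\E_{ij}X^2$. Since $\E_{ij}X^2\le\rho^2=\OO(\rho)$, it follows that $\log\E_{ij}e^X=(\frac12+\OO(\rho))\E_{ij}X^2$. Summing proves the second identity. The last two bounds follow because $L\,\E_{ij}[\xi_{ij}^2]\le C\e^2$ by \eqref{eq:var}.
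\end{proof}

\begin{prop}[tightness]\label{prop:tight}
For $m\in\{1,2\}$, the laws of $W_L^{(m)}$ are tight in $C(D)$, and $\E\|W_L^{(m)}\|^6\le C$.
\end{prop}

\begin{proof}
Take distinct points $z,z'\in D$ at $\ell^1$ distance $\delta$, and let
\[
t_{ij}=\pm\,\delta^{-1/2}\big(w_{ij}(z)-w_{ij}(z')\big).
\]
We have $|w_{ij}(z)-w_{ij}(z')|\le\min(1,L\delta)\le\sqrt{L\delta}$, so $\tau\le\sqrt L$. Comparing areas, we also have $\sum|w_{ij}(z)-w_{ij}(z')|\le(A+B)L^2\delta$, so $\e^2\sum t_{ij}^2\le A+B$. Lemma \ref{lem:exp}, applied with both signs, gives
\[
\E\exp\Big(\delta^{-1/2}\,\big|W_L^{(m)}(z)-W_L^{(m)}(z')\big|\Big)\le C,
\qquad\text{hence}\qquad
\E\big|W_L^{(m)}(z)-W_L^{(m)}(z')\big|^6\le C\delta^3 .
\]
By the Kolmogorov--Chentsov criterion in dimension two \cite[Chapter I, Theorem 2.1]{RY99}, this estimate bounds the sixth moment of the $\gamma$-H\"older seminorm of $W_L^{(m)}$, uniformly in $L$, for each $\gamma<1/6$. Both claims follow, since $W_L^{(m)}(0,0)=0$.
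\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
The solution $\Phi$ exists and is unique by Lemma \ref{lem:tel}. Apply \eqref{eq:stab} to $\Phi_L-\Phi$, and use $\TT_{a,b}\Phi=0$ and \eqref{eq:sum1}:
\[
\|\Phi_L-\Phi\|\le C\big(L^{-1/2}\|W_L\|+\e+\|\Phi_L-\Phi\|_\Gamma\big).
\]
The right side tends to zero in probability, by Proposition \ref{prop:tight} and the hypothesis. So $\Phi$ inherits from $\Phi_L$ its Lipschitz bound and its positive lower bound. Taking logarithms completes the proof.
\end{proof}

\begin{prop}[finite dimensional convergence]\label{prop:fdd}
Under the hypothesis of Theorem \ref{thm:lln}, the function $\theta$ in \eqref{eq:theta} is nonnegative almost everywhere on $D$. The finite dimensional distributions of $W_L$ converge to those of the field $W$ in \eqref{eq:W}.
\end{prop}

\begin{proof}
\textbf{Step 1} (the variance). By \eqref{eq:sum2}, Proposition \ref{prop:tight} and Theorem \ref{thm:lln},
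\begin{equation}\label{eq:Q}
\|Q_L-Q\|\to0\quad\text{in probability},\qquad\text{where } Q:=\beta\,\TT_{a',b'}\Phi^2 .
\end{equation}
We claim that $Q(x,y)=\int_0^x\int_0^y\theta$. If $u$ is smooth and $u_{xy}+au_y+bu_x=0$, then $(\partial_x\partial_y+a\partial_y+b\partial_x)u^2=2u_xu_y$. By \eqref{eq:prime}, this gives
\begin{equation}\label{eq:square}
\beta\,(\partial_x\partial_y+a'\partial_y+b'\partial_x)\,u^2=2\beta\,u_xu_y+\kappa\,u\,(au_y-bu_x).
\end{equation}
The equation has constant coefficients, so the mollifications of $\Phi$ are smooth solutions away from the boundary of $D$. As $\Phi$ is Lipschitz, they converge to $\Phi$ locally uniformly, and their gradients converge boundedly almost everywhere. Hence \eqref{eq:square} holds for $u=\Phi$ in the sense of distributions, where it reads $Q_{xy}=\theta$. The claim follows because $Q$ is continuous and vanishes on $\Gamma$. The increments of $Q_L$ over rectangles are nonnegative. By \eqref{eq:Q} so are those of $Q$, and thus $\theta\ge0$ almost everywhere.

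\smallskip
\textbf{Step 2} (the Gaussian limit). Fix points $z_1,\dots,z_n\in D$ and real numbers $c_1,\dots,c_n$, on which the constants may now depend. Apply Lemma \ref{lem:exp} with $\xi=\xi^{(1)}$ and $t_{ij}=\sum_kc_kw_{ij}(z_k)$. Then $S=\sum_kc_kW_L(z_k)$ and $\tau=\OO(1)$. Write $z\wedge z'$ for the coordinatewise minimum. We have $w_{ij}(z_k)w_{ij}(z_l)=w_{ij}(z_k\wedge z_l)$ except on the $\OO(L)$ cells that meet the sides of the two rectangles, and each such cell contributes $\OO(\e^2)$ to $\Lambda$. By \eqref{eq:exp} and \eqref{eq:Q},
\[
\Lambda=\frac12\sum_{k,l}c_kc_l\,Q_L(z_k\wedge z_l)+\OO(L^{-1/2})
\;\longrightarrow\;
s:=\frac12\sum_{k,l}c_kc_l\,Q(z_k\wedge z_l)
\]
in probability. Lemma \ref{lem:exp} also gives $|\Lambda|\le C$ and, applied to $2t_{ij}$, $\E e^{2S}\le C$. Using $\E e^{S-\Lambda}=1$, the Cauchy--Schwarz inequality and bounded convergence, we get
\[
\big|\E e^S-e^s\big|=\big|\E\big[e^S(1-e^{s-\Lambda})\big]\big|
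\le C\,\Big(\E\big[(1-e^{s-\Lambda})^2\big]\Big)^{1/2}\longrightarrow0 .
\]
By Step 1, $W$ has covariance $Q(z\wedge z')$, so $e^s=\E\exp\big(\sum_kc_kW(z_k)\big)$. The moment generating functions therefore converge on all of $\mathbb R^n$, and this implies convergence in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
It suffices to prove convergence in $C(D)$ for each $D$. Propositions \ref{prop:tight} and \ref{prop:fdd} give $W_L\Rightarrow W$ in $C(D)$. Subtract from \eqref{eq:sum1} its expectation and multiply by $\sqrt L$. Since $\E W_L=0$, the result is
\[
\TT_{a,b}U_L=W_L+\OO(L^{-1/2}).
\]
By Lemma \ref{lem:tel},
\begin{equation}\label{eq:final}
\big\|U_L-(1+K)^{-1}W_L\big\|\le C\big(L^{-1/2}+\|U_L\|_\Gamma\big),
\end{equation}
and the right side tends to zero in probability. The operator $(1+K)^{-1}$ is continuous on $C(D)$, so $U_L\Rightarrow(1+K)^{-1}W=\varphi$.
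\end{proof}

\begin{remark}
The weights entered the argument only through \eqref{eq:rates}. Theorems \ref{thm:lln} and \ref{thm:clt} thus hold for any stochastic vertex weights that conserve lines and satisfy \eqref{eq:rates} uniformly, with $q=e^{\kappa/L}$. The weights need not be integrable, and they may vary from vertex to vertex.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
We expand a logarithm, as in \cite{ST19,Lin20}. The functions $\Phi_L$ and $\E\Phi_L$ are bounded below on $D$, so
\[
\kappa L^{-1}H(Lx,Ly)=\log\Phi_L=\log\E\Phi_L+\frac{U_L}{\sqrt L\;\E\Phi_L}+\OO\big(\e\|U_L\|^2\big).
\]
Subtracting the expectation gives
\[
\frac{H(Lx,Ly)-\E H(Lx,Ly)}{\sqrt L}=\frac{U_L}{\kappa\,\E\Phi_L}+\OO\Big(L^{-1/2}\big(\|U_L\|^2+\E\|U_L\|^2\big)\Big).
\]
Here $U_L=0$ on $\Gamma$, so \eqref{eq:final} and Proposition \ref{prop:tight} show that $\E\|U_L\|^2\le C$. Also $\E\Phi_L\to\Phi$ uniformly, by Theorem \ref{thm:lln} and bounded convergence. The convergence to $\phi=\varphi/(\kappa\Phi)$ now follows from Theorem \ref{thm:clt}.

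To obtain \eqref{eq:phi}, substitute $\varphi=\kappa\Phi\phi$ in \eqref{eq:ste}, use \eqref{eq:lln} and divide by $\kappa\Phi$. If $\kappa<0$, replace $\eta$ by $-\eta$. The product $\hh_x\phi_y$ is understood as the distribution $(\hh_x\phi)_y-\hh_{xy}\phi$, and similarly for $\hh_y\phi_x$. The derivatives $\Phi_x$, $\Phi_y$ and $\Phi_{xy}=-a\Phi_y-b\Phi_x$ are bounded on $D$, so these products are well defined, and the substitution is justified by mollifying $\Phi$ as in Step 1 above.
\end{proof}

\end{document}
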